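\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title{Quiet $\Sigma\Delta$ quantization:\\ arbitrary order, exponential accuracy, and settling time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A quantization scheme is quiet if its output eventually vanishes once its input does. Ward constructed a quiet second-order $\Sigma\Delta$ scheme with output in $\{-1,0,1\}$. With the same three levels, we give explicit quiet schemes of every order. Allowing a delay, we then construct quiet schemes whose error decays exponentially in the oversampling ratio. We also determine how long the output must persist after the input stops: at accuracy $\epsilon$, on the order of $1/\epsilon$ samples are necessary, and this many suffice up to logarithmic factors. The feedback filters designed for this purpose also raise the exponential rate constant for ordinary one-bit $\Sigma\Delta$ modulation from $0.102$ to $0.296$.
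\end{abstract}

\section{Overview}

Sigma Delta ($\Sigma\Delta$) modulation represents a finely sampled signal by a sequence over a very small alphabet. It does so by passing each rounding error on to later samples, in such a way that a low-pass filter removes almost all of it. Since errors are passed on and never discarded, a standard modulator continues to switch after its input has stopped. This wastes power, and in audio it produces \emph{idle tones}. Simply turning the modulator off is no remedy, because the errors that it is still carrying then reach the listener as a click.

\vspace{3mm}
\noindent {\bf Quiet quantization.} For first-order schemes, Y{\i}lmaz \cite{Yil} showed that a tri-level quantizer and a small leak bring the output to rest. A leak alone does not suffice at second order. The main theorem of Ward's thesis \cite[Chapter 2]{W09}, developed further in \cite{W10}, states that damping the state on only one half-plane does suffice. The proof rests on a trapping set and a Lyapunov function in the plane, and higher orders are left open in \cite{W10}. Quietness is revisited, again at second order, in \cite{BW}. We know of no earlier quiet scheme with a proven error bound better than $O(\lambda^{-2})$, where $\lambda$ is the oversampling ratio.

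\vspace{3mm}
\noindent {\bf Accuracy without quietness.} Much more is known if the output may run forever. Daubechies and DeVore \cite{DD} built stable schemes of every order, and G\"unt\"urk \cite{G} obtained error $O(2^{-R\lambda})$. The best rate constants that we know of are due to Deift, G\"unt\"urk and Krahmer \cite{DGK}: $R\approx 0.102$ for two levels and $R\approx 0.153$ for three. Decay faster than exponential is impossible \cite{G,KW}. See \cite{JKL} for a recent account.

\vspace{3mm}
\noindent {\bf Contributions of this paper.} We show that quietness is compatible with every order of accuracy (Section \ref{sec:order}) and with exponential accuracy (Section \ref{sec:exp}). In Section \ref{sec:lower} we prove that our schemes fall silent essentially as soon as their accuracy permits. The two filter constructions are given in the appendices.

\section{Setting and main result}

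Fix an amplitude $0<\mu<1$ and a number $\lambda_0>1$. Fix also a real Schwartz function $\varphi$ whose Fourier transform $\hat\varphi(\omega)=\int\varphi(t)e^{-i\omega t}dt$ equals $1$ for $|\omega|\le\pi$ and $0$ for $|\omega|\ge\lambda_0\pi$. An \emph{input} is any sequence with $|y_n|\le\mu$ for all $n$, and $y_n=0$ for $n\le0$. A \emph{tri-level scheme with delay $D\geq 0$} assigns to each input a sequence $q_n\in\{-1,0,1\}$, where $q_n$ depends only on $(y_m)_{m\le n+D}$ and $q_n=0$ for $n\le -D$. Its \emph{distortion} is
\[
\E=\sup_y\|y-q\|_\varphi,\qquad\text{where}\quad
\|s\|_\varphi=\sup_{t\in\R}\Big|\frac1\lambda\sum_n s_n\,\varphi\Big(t-\frac n\lambda\Big)\Big|.
\]
If $y_n=f(n/\lambda)$ for $n\ge1$, with $f$ bounded and bandlimited to $[-\pi,\pi]$, then by the sampling theorem $\E$ bounds the reconstruction error, apart from the usual start-up transient. Constants $C$ below never depend on $\lambda$ or on the input. With $(\Delta u)_n=u_n-u_{n-1}$, we have the standard estimates \cite{DD}
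\begin{equation}\label{basic}
\|s\|_\varphi\le C\|s\|_\infty,\qquad
\|\Delta^ru\|_\varphi\le\lambda^{-r}\|\varphi^{(r)}\|_{L^1}\|u\|_\infty .
\end{equation}

The following is a quantitative form of the definition in \cite{W09}.

\begin{definition}[{\bf Settling time}]
A scheme is \emph{quiet with settling time $T\geq0$} if, whenever $y_n=0$ for all $n\ge N$, we have $q_n=0$ for all $n\ge N+T$.
\end{definition}

Call $\sigma$ \emph{admissible} if it is an integer $\ge3$ or equals $23/4$. Put $\Gamma(\sigma)=\cosh(\pi/\sqrt\sigma)$ in the first case, and $\Gamma(23/4)=1.998$. Let $\sigma_\mu$ be the least admissible $\sigma$ with $\Gamma(\sigma)<\min\{2,\,3-2\mu\}$. In particular, $\sigma_\mu=23/4$ for $\mu\le1/2$.

\begin{theorem}[{\bf Main theorem}]\label{main}
Each of the following holds for all sufficiently large $\lambda$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Given $r\ge1$, there is an explicit quiet tri-level scheme, with no delay and with a number of state variables independent of $\lambda$, such that
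\[
\E\le C\lambda^{-r},\qquad T\le C\lambda^r .
\]
\item Given $0<R<\pi^2/(16\lambda_0\sigma_\mu\ln2)$, there is a quiet tri-level scheme, with delay and number of state variables at most $C\lambda^2$, such that
\[
\E\le C\,2^{-R\lambda},\qquad T\le C\lambda^2(\ln\lambda)\,2^{R\lambda}.
\]
\item Every quiet tri-level scheme satisfies
\[
T+D\ \ge\ \frac{\min\{\mu,1/2\}}{2\,\E}-C\lambda^{3/2}.
\]
\end{enumerate}
In (a) and (b), the internal state also becomes exactly zero within the settling time.
\end{theorem}

By (c), the settling time in (a) is optimal up to a constant for every $r\ge2$, and that in (b) is optimal up to a factor polynomial in $\lambda$. The distortion bounds hold for all inputs, including those that resume while the scheme is settling.

As $\lambda_0\downarrow1$, part (b) allows $R=0.1547$ for all $\mu\le1/2$. For comparison, the three-level schemes of \cite{DGK}, which carry no guarantee of quietness, allow $R<\pi/(e^2\sigma\ln2)$, where $\sigma$ is an integer with $\cosh(\pi/\sqrt\sigma)\le3-2\mu$. This is below $0.1534$. Our constant is larger at every amplitude: narrowly for small $\mu$, and by a factor of about $1.45$ for $\mu$ near $1$. Corollary \ref{onebit} gives a larger gain when quietness is not required.

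Throughout, $\fr{z}$ denotes the element of $[-1/2,1/2)$ congruent to $z$ modulo $1$.

\section{A quiet scheme of every order}\label{sec:order}

Whatever integers $q_n$ are chosen, they have no effect on the fractional parts of the integrators in $\Delta^ru=y-q$. We therefore remove the fractional parts by a slow leak, and afterwards remove the integer parts by a finite output word. While a signal is present, we rely on the following filters.

\begin{theorem}[G\"unt\"urk \cite{G}]\label{gun}
For every $r\ge1$ and $\gamma>1$ there is a finite real sequence $g=(g_j)_{j\ge0}$ such that $a=\Delta^rg$ satisfies $a_0=1$ and $\sum_{j\ge1}|a_j|\le\gamma$.
\end{theorem}

Write $u^j=\Delta^{r-j}u$ and $\mathbf u_n=(u^1_n,\dots,u^r_n)$. The vectors $\mathbf u_n$ and $(u_{n-r+1},\dots,u_n)$ determine each other by integer linear maps.

\begin{lemma}\label{words}
For every $\mathbf s\in\Z^r$ there is a nonempty finite word $\mathsf W(\mathbf s)$ over $\{-1,0,1\}$ which, used as $q$ in $\Delta^ru=-q$, takes the state $\mathbf s$ to $\mathbf0$. We may take $\mathsf W(\mathbf0)=(0)$.
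\end{lemma}

\begin{proof}
Suppose that $u^1=\dots=u^{j-1}=0$, so that $u^j$ would stay constant under $q=0$. For $p\in\{2,3\}$, the Prouhet-type product
\[
\prod_{i=0}^{j-2}\big(1-z^{p^i}\big)=(1-z)^{j-1}G_p(z),\qquad G_p(1)=p^{(j-1)(j-2)/2},
\]
has coefficients in $\{-1,0,1\}$. If they are used as $q$, their contribution to $u^i$ has generating function $-(1-z)^{j-1-i}G_p(z)$. At the last letter, then, $u^1,\dots,u^{j-1}$ are zero again and $u^j$ has decreased by $G_p(1)$. Since $G_2(1)$ and $G_3(1)$ are coprime, a concatenation of these words and their negatives makes $u^j=0$. Do this for $j=1,\dots,r$ in turn.
\end{proof}

\subsection{The scheme}

Take $a$ from Theorem \ref{gun} with $1<\gamma<3-2\mu$, and put $\delta=\lambda^{-r}$. Fix a positive integer $\ell$ such that, for large $\lambda$,
\begin{equation}\label{room}
\mu+2^r\delta+1/\ell+(1+\gamma)/2<2 .
\end{equation}
Let $S_\delta(z)=\operatorname{sgn}(z)\max\{|z|-\delta,0\}$ denote soft thresholding. Starting from zero, and with $\xi^0_n=y_n$, compute for $j=1,\dots,r$
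\[
\xi^j_n=S_\delta\big(\fr{\xi^j_{n-1}+\xi^{j-1}_n}\big),\qquad
\epsilon^j_n=\xi^j_n-\fr{\xi^j_{n-1}+\xi^{j-1}_n}.
\]
The modified input $y'=y+\sum_{j=1}^r\Delta^{j-1}\epsilon^j$ satisfies $\|y'-y\|_\infty\le2^r\delta$. Since $\Delta\xi^j\equiv\xi^{j-1}+\epsilon^j$ modulo $1$, we have $\Delta^r\xi^r\equiv y'$. Define $u$ by $\Delta^ru=y'-q$ and $u_n=0$ for $n\le0$. Then, for any integer output,
\begin{equation}\label{cong}
u_n\equiv\xi^r_n\pmod 1 .
\end{equation}
The output is chosen as follows, beginning in greedy mode with $v=0$.
\begin{enumerate}
\item {\bf Greedy mode.} Put $z=y'_n+c_n-\sum_{j\ge1}a_jv_{n-j}$, $v_n=\fr z$, and $q_n=z-v_n$. Here $c_n=0$ unless a recovery word from rule 3 is in progress.
\item {\bf Flushing.} Suppose that the scheme is in greedy mode with no recovery word in progress, that $\mathbf u_{n-1}\in\Z^r$, and that $y'_n=0$. Then, instead of applying rule 1, reset all stored values of $v$ to zero and output $\mathsf W(\mathbf u_{n-1})$ from time $n$ on. Return to greedy mode when the word ends.
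\item {\bf Recovery.} If $y'_n\ne0$ during a flush, abandon the flush and return to greedy mode at time $n$, taking $c_n,c_{n+1},\dots$ to be the word $\ell^{-1}\mathsf W(\ell\,\mathbf u_{n-1})$.
\end{enumerate}

\subsection{Stability and convergence to the origin}

\begin{proof}[Proof of Theorem \ref{main}(a)]
In greedy mode, $q_n=y'_n+c_n-(a*v)_n$ is an integer, and $|q_n|<2$ by \eqref{room}. So the output is always tri-level.

Consider a greedy run beginning at time $n_0$, with $v_n=0$ for $n<n_0$. Along it, $u=g*v+\tilde u$, where $\tilde u$ agrees with $u$ before $n_0$ and solves $\Delta^r\tilde u=-c$ afterwards. The state of $\tilde u$ is zero from the outset, unless the run follows an abandoned flush. In that case it is zero at the end of the recovery word, by Lemma \ref{words} and scaling. So whenever a flush begins, the last $r$ values of $u$ are integers bounded by $\|g\|_1/2$. Consequently the flush words, the states at which they can be abandoned, and the recovery words all come from finite lists that do not depend on $\lambda$ or $y$. It follows that $\|u\|_\infty\le C$. Applying \eqref{basic} to $y-q=(y-y')+\Delta^ru$ gives $\E\le C\lambda^{-r}$.

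Now let $y_n=0$ for $n\ge N$. Once $\xi^{j-1}$ is permanently zero, $\xi^j$ becomes permanently zero within $\lceil1/(2\delta)\rceil$ steps. By \eqref{cong}, from time $N+r\lceil1/(2\delta)\rceil+r+1$ on we have $y'_n=0$ and $\mathbf u_{n-1}\in\Z^r$. Any word in progress ends within $C$ more steps, and the next flush is never abandoned. After it the state is zero, and the word $(0)$ is repeated forever.
\end{proof}

\section{Quiet quantization with exponential accuracy}\label{sec:exp}

The words of Lemma \ref{words} grow too quickly with $r$ for us to obtain exponential accuracy by optimizing the order. We argue differently, in three steps:
\begin{enumerate}
\item In Section \ref{sec:steer}, we show that tiny corrections can steer any \emph{volume-preserving} bijection of a cube to the origin.
\item In Sections \ref{sec:filters} and \ref{sec:scheme}, we build a tri-level modulator whose zero-input map is such a bijection. It runs a feedback filter on the even samples and the time reversal of that filter on the odd samples, and it couples the two.
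\item In Section \ref{sec:acc}, we estimate the distortion.
\end{enumerate}

\subsection{Steering a volume-preserving map to the origin}\label{sec:steer}

Volume growth of reachable sets is a known tool for controlling incompressible flows. See Nolen and Novikov \cite{NN}, who use the Brunn--Minkowski inequality, and Burago, Ivanov and Novikov \cite{BIN}. We need a version for discontinuous maps, with mild dependence on the dimension.

\begin{lemma}\label{steer}
Let $Q=[-1/2,1/2)^d$ and $0<\delta<1$. Let $\Phi:Q\to Q$ be a volume-preserving Borel bijection with $\Phi(0)=0$. There is a map $K:Q\to Q$, with $K(0)=0$ and $\|K(s)-s\|_\infty<\delta$ for all $s$, such that every orbit of $K\circ\Phi$ reaches $0$ within $2\lceil\delta^{-1}\ln(2d)\rceil$ steps.
\end{lemma}

\begin{proof}
For a nonempty Borel set $S\subset Q$, let $\mathcal N(S)$ be the set of points of $Q$ at $\ell_\infty$ distance less than $\delta$ from $S$. It is open in $Q$ and contains $(1-\delta)S+\delta Q$. By the Brunn--Minkowski inequality,
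\[
1-|\mathcal N(S)|^{1/d}\le(1-\delta)\big(1-|S|^{1/d}\big).
\]
Call $s\to s'$ a \emph{move} if $s'\in\mathcal N(\{\Phi(s)\})$. The points reachable from $s$ in $k$ moves form the set $(\mathcal N\circ\Phi)^k\{s\}$, and the points from which $0$ is reachable in $k$ moves form the set $(\Phi^{-1}\circ\mathcal N)^k\{0\}$. For $k=\lceil\delta^{-1}\ln(2d)\rceil$, each has volume at least
\[
\big(1-(1-\delta)^k\big)^d\ \ge\ 1-d(1-\delta)^k\ >\ 1/2 .
\]
The two sets therefore meet, and the least number $\tau(s)$ of moves from $s$ to $0$ is at most $2k$. For each $s\ne0$, choose a move $s\to s'$ with $\tau(s')=\tau(s)-1$, and set $K(\Phi(s))=s'$.
\end{proof}

\subsection{Two filters}\label{sec:filters}

The filters of \cite{G,DGK} vanish to high order at frequency zero. It is common engineering practice to spread the zeros over the signal band instead \cite{ST}. The next result quantifies what can be gained by working on the whole band, subject to the $\ell_1$ constraint that ensures stability.

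\begin{proposition}[Feedback filter]\label{filterA}
Let $\sigma$ be admissible, $\gamma>\Gamma(\sigma)$, and $0<c<\pi^3/(8\sigma)$. For all sufficiently small $\Omega>0$ there are real numbers $a_0=1,a_1,\dots,a_L$, with $L\le C\Omega^{-2}$, such that
\[
\sum_{j\ge1}|a_j|\le\gamma,\qquad
\Big|\sum_{j\ge0}a_je^{ij\theta}\Big|\le Ce^{-c/\Omega}\quad\text{for }|\theta|\le\Omega .
\]
Here $C$ does not depend on $\Omega$.
\end{proposition}

The second filter will move a rounding error from an odd sample to the next even sample, and compensate for this time shift with very small coefficients.

\begin{lemma}[Coupling filter]\label{filterB}
For all integers $m,J\ge1$ there are real numbers $b_0=1,b_1,\dots,b_{mJ}$ such that
\[
\beta:=\sum_{j\ge1}|b_j|\le\frac{1+\ln m}J,\qquad
\Big|\sum_{j\ge0}b_j\sin\big((2j-\tfrac12)\theta\big)\Big|\le(1+\beta)\,(eJ|\theta|)^{2m+1}\quad\text{for }\theta\in\R .
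\]
\end{lemma}

Both are proved in the appendices. Given $R$ as in Theorem \ref{main}(b), fix $\gamma$ and $c$ with
\[
\Gamma(\sigma_\mu)<\gamma<\min\{2,\,3-2\mu\},\qquad 2\pi\lambda_0R\ln2<c<\pi^3/(8\sigma_\mu).
\]
Take $a$ from Proposition \ref{filterA} with $\Omega=2\pi\lambda_0/\lambda$, and $b$ from Lemma \ref{filterB} with $m=\lceil\lambda\rceil$ and $J=\lceil\sqrt\lambda\rceil$. Pad both with zeros to a common length $L\le C\lambda^2$. Since $\beta\to0$, for large $\lambda$ we have
\begin{equation}\label{budget}
\gamma+\beta<\min\{2,\,3-2\mu\}.
\end{equation}
Finally, put $\delta=2^{-R\lambda}/L$.

\subsection{A modulator with reversible zero-input dynamics}\label{sec:scheme}

Call the index $n$ \emph{active} if $(y_{2n-1},y_{2n})\ne(0,0)$. Call step $n$ \emph{idle} if no index in $[n-L,n+L]$ is active. The scheme stores four delay lines $u,v,w,x$, each holding $L$ numbers in $[-1/2,1/2)$, and all initially zero. In this section $u_j,v_j,w_j,x_j$ denote the entries of \emph{age} $j$, for $1\le j\le L$. Step $n$ creates entries of age $0$, and two outputs, as follows.
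\begin{enumerate}
\item Put $x_0=v_L$ if the step is idle, and $x_0=0$ otherwise.
\item Put
\[
z=y_{2n-1}-\sum_{j=1}^L(a_ju_j+b_jw_j)-\sum_{j=0}^La_{L-j}x_j,\qquad q_{2n-1}=z-\fr z .
\]
Let $(u_0,w_0)=(\fr z,0)$ if $n$ is active, and $(u_0,w_0)=(0,\fr z)$ otherwise.
\item Put
\[
z'=y_{2n-2L}-\sum_{j=1}^La_jv_j+\sum_{j=0}^Lb_{L-j}w_j,\qquad v_0=\fr{z'},\qquad q_{2n-2L}=z'-v_0 .
\]
\item Discard the entries of age $L$ and increase all other ages by one.
\item If the step is idle, apply to $(v,w,x)$ the correction $K$ specified below.
\end{enumerate}
The delay is $4L$. After rule 3 we have the identities
\begin{align}
y_{2n-1}-q_{2n-1}&=\sum_{j=0}^L\big(a_ju_j+b_jw_j+a_{L-j}x_j\big),\label{odd}\\
y_{2n-2L}-q_{2n-2L}&=\sum_{j=0}^L\big(a_jv_j-b_{L-j}w_j\big).\label{even}
\end{align}
At an idle step, both input samples and the whole line $u$ vanish. Rules 1--4 then act on $(v,w,x)\in Q=[-1/2,1/2)^{3L}$ by a fixed piecewise affine map $\Phi$, with $\Phi(0)=0$.

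\begin{proposition}\label{reversible}
The zero-input map $\Phi$ is a volume-preserving bijection of $Q$.
\end{proposition}

\begin{proof}
We factor $\Phi$ into three maps. The first replaces the coordinate $x_L$ by $w_0$. Since $a_0=1$ and $x_0=v_L$, we have $w_0=\fr{-x_L+F}$, where $F$ is a function of the other coordinates. The second replaces $w_L$ by $v_0$. Since $b_0=1$, we have $v_0=\fr{w_L+F'}$, where $F'$ depends only on $v_1,\dots,v_L$ and $w_0,\dots,w_{L-1}$. In each case, with the other coordinates fixed, the map is a reflection or a rotation of the circle $\R/\Z$. Both maps are thus bijections, and both preserve volume by Fubini's theorem. The third map is a permutation of coordinates, which shifts the lines and moves $v_L$ to the head of $x$.
\end{proof}

We take $K$ from Lemma \ref{steer}, applied to $\Phi$ and $\delta$. This completes the definition of the scheme.

\begin{proposition}\label{trilevel}
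For every input, the output lies in $\{-1,0,1\}$.
\end{proposition}

\begin{proof}
The outputs are integers. By \eqref{budget}, it suffices to bound each of them in magnitude by one of
\[
B_1=\mu+\frac{1+\gamma+\beta}2<2,\qquad B_2=\frac{2+\gamma+\beta}2<2 .
\]
{\bf Odd samples.} If none of the steps $n-L,\dots,n$ is idle, then every $x_j$ in \eqref{odd} was created as zero and has not been corrected. Since one of $u_0,w_0$ is zero, $|q_{2n-1}|\le B_1$. If one of these steps is idle, then none of the indices $n-L,\dots,n$ is active. So $y_{2n-1}$ and all $u_j$ vanish, and $|q_{2n-1}|\le B_2$.

\noindent {\bf Even samples.} If $n-L$ is not active, \eqref{even} gives $|q_{2n-2L}|\le B_2$. If it is active, then $w_L$ was created as zero at step $n-L$, and none of the steps $n-L,\dots,n$ is idle. So $w_L=0$, and $|q_{2n-2L}|\le B_1$.
\end{proof}

\subsection{Accuracy and settling time}\label{sec:acc}

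\begin{lemma}\label{inband}
Let the sequence $f$ be supported in an interval of length at most $C\lambda^2$, with $\|f\|_1\le C$. Suppose that $|\sum_jf_je^{ij\theta}|\le\eta$ for $|\theta|\le\pi\lambda_0/\lambda$, where $0<\eta\le1$. Then for each $k\ge2$ and every bounded sequence $s$,
\[
\|f*s\|_\varphi\le C_k\,\lambda\,\eta^{1-1/k}\|s\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $F(t)=\sum_jf_j\varphi(t-j/\lambda)$. We must bound $\lambda^{-1}\sum_n|F(t-n/\lambda)|$. Fourier inversion gives $|F|\le C\eta$. Also $|F(t)|\le C_k(1+\dist(t,I))^{-k}$ for an interval $I$ of length at most $C\lambda$. Use the first bound within distance $\rho=\eta^{-1/k}$ of $I$, and the second elsewhere. The total is at most $C\eta(\lambda+\rho)+C_k\rho^{1-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $U_n,V_n,W_n,X_n$ be the values of $u_0,v_0,w_0,x_0$ created at step $n$. An entry is corrected at most $L$ times, so it stays within $L\delta$ of its original value. Replacing all entries in \eqref{odd} and \eqref{even} by their original values changes each right-hand side by at most $4L\delta=4\cdot2^{-R\lambda}$. By \eqref{basic}, this contributes at most $C2^{-R\lambda}$ to the distortion.

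What remains of $y-q$ is a sum of four convolutions of a filter with a bounded sequence. Indeed, for $0\le j\le L$:
\begin{itemize}
\item $U_n$ appears with coefficient $a_j$ at time $2n-1+2j$;
\item $V_n$ appears with coefficient $a_j$ at time $2n-2L+2j$;
\item $X_n$ appears with coefficient $a_j$ at time $2n+2L-1-2j$;
\item $W_n$ appears with coefficient $\pm b_j$ at time $2n-\frac12\pm(2j-\frac12)$.
\end{itemize}
Let $|\theta|\le\pi\lambda_0/\lambda$. The first three filters have frequency response of modulus $|\sum a_je^{2ij\theta}|\le Ce^{-c\lambda/(2\pi\lambda_0)}$. The fourth has frequency response of modulus $2|\sum b_j\sin((2j-\frac12)\theta)|\le(C/\sqrt\lambda)^{2\lambda}$, which is smaller still. Since $c/(2\pi\lambda_0)>R\ln2$, Lemma \ref{inband} with $k$ large gives $\E\le C2^{-R\lambda}$.

If the input vanishes from time $N$ on, every step $n>N/2+L$ is idle and acts by $K\circ\Phi$. By Lemma \ref{steer}, the state is zero after $2\lceil\delta^{-1}\ln(6L)\rceil$ such steps. From then on the state and both outputs remain zero. Thus $T\le CL(\ln L)2^{R\lambda}$, and Proposition \ref{trilevel} completes the proof.
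\end{proof}

If quietness is not required, the filter $a$ can be run at the full sampling rate.

\begin{corollary}\label{onebit}
Let $\sigma$ be admissible with $\Gamma(\sigma)<2-\mu$, and let $0<R<\pi^2/(8\lambda_0\sigma\ln2)$. For large $\lambda$, there is a greedy $\Sigma\Delta$ scheme with output $q_n\in\{-1,1\}$ for $n\geq1$, with no delay, and with distortion at most $C2^{-R\lambda}$.
\end{corollary}

\begin{proof}
Take $a$ from Proposition \ref{filterA} with $\gamma=2-\mu$, $\Omega=\pi\lambda_0/\lambda$, and $c>\pi\lambda_0R\ln2$. Starting from $v=0$, let $z_n=y_n-\sum_{j\ge1}a_jv_{n-j}$, let $q_n=\pm1$ be its sign, and let $v_n=z_n-q_n$. By induction, $|z_n|\le2$ and $|v_n|\le1$. Now apply Lemma \ref{inband} to $y-q=a*v$.
\end{proof}

This exceeds the constant $\pi/(e^2\sigma\ln2)$ of \cite[Theorem 5.6]{DGK} by the factor $\pi e^2/8\approx2.9$ as $\lambda_0\downarrow1$. For $\sigma=6$ and $\mu\le0.058$, it gives $0.296$ in place of $0.102$. There is no conflict with the optimality result of \cite{DGK}, which concerns minimally supported filters.

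\section{A lower bound on the settling time}\label{sec:lower}

A finite output has an integer sum. The fractional part of the sum of the input must therefore escape through the error signal, and it can do so no faster than the distortion allows.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $y_1=\mu'=\min\{\mu,1/2\}$ and $y_n=0$ otherwise. Then $y-q$ is supported in $[-D,T+2]$. Put $e(t)=\lambda^{-1}\sum_n(y_n-q_n)\varphi(t-n/\lambda)$. Since $\int\varphi=1$ and $\sum q_n\in\Z$, we have $|\int e|\ge\mu'/\lambda$.

Let $I=[-D/\lambda,(T+2)/\lambda]$. From $|y_n-q_n|\le2$ and $|\varphi(t)|\le C(1+|t|)^{-4}$, we get $|e(t)|\le C\dist(t,I)^{-3}$ outside $I$. For a suitable constant $C'$, the region $\dist(t,I)>C'\sqrt\lambda$ thus contributes at most $\mu'/(2\lambda)$ to $\int|e|$. Since $|e|\le\E$ everywhere,
\[
\frac{\mu'}{2\lambda}\le\E\Big(\frac{T+D+2}\lambda+2C'\sqrt\lambda\Big),
\]
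which rearranges to the claim.
\end{proof}

\section{Future directions}

\begin{enumerate}
\item {\bf Efficient steering.} The correction $K$ is defined by a shortest-path rule, and we have no fast way to evaluate it. It would be useful to have an exponentially accurate quiet scheme that is explicit and free of delay, like the scheme of Section \ref{sec:order}.
\item {\bf Imperfect components.} Our schemes start from rest and assume exact arithmetic. We make no claim about analog imprecision, nor about arbitrarily large initial states, which Ward's second-order theorem does cover.
\item {\bf The best rate.} Separating even from odd samples halves the exponent. We do not know whether quietness must cost anything in the exponent. The optimal exponent is unknown even without quietness.
\end{enumerate}

\section{Appendix: proof of Proposition \ref{filterA}}

Put $\kappa=\pi/\sqrt\sigma\le\pi/\sqrt3$ and $M=\exp\big(\pi\kappa^2/(8\Omega)\big)$. The proposition will follow by duality from an extrapolation estimate. The nodes $\sigma j^2$ in its proof are those used by G\"unt\"urk \cite{G}.

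\begin{lemma}\label{extrap}
Let $\gamma>\Gamma(\sigma)$, and let $\Omega$ be sufficiently small. Suppose that $p(z)=\int_{-\Omega}^{\Omega}e^{iz\theta}d\nu(\theta)$, where $\nu$ is a complex measure with $\|\nu\|\le M$, and that $|p(n)|\le1$ for $n=0,1,2,\dots$. Then $|p(-1)|<\gamma$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples $p$ along a sequence $\Omega\to0$. After multiplying $p$ by a unimodular constant and averaging it with $\overline{p(\bar z)}$, we may assume that $p$ is real on $\R$ and that $p(-1)\ge\gamma$. Let $B=\max\{1,\sup_{x\ge0}|p(x)|\}$, which is finite.

\vspace{2mm}
\noindent {\bf Step 1: a harmonic majorant.} Let $\alpha=\kappa^2/(4\Omega^2)$. On the simply connected domain $G=\mathbb C\setminus\big((-\infty,-\alpha]\cup[0,\infty)\big)$, define
\[
H(z)=\operatorname{Re}\int_z^0\Omega\sqrt{\frac{\zeta+\alpha}{-\zeta}}\;d\zeta,
\]
using the principal square root. This function is harmonic in $G$ and extends continuously to $\mathbb C$. The integrand is purely imaginary on both slits. So $H=0$ on $[0,\infty)$, while on $(-\infty,-\alpha]$
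\[
H=\Omega\int_0^\alpha\sqrt{(\alpha-t)/t}\;dt=\pi\Omega\alpha/2=\ln M .
\]
For large $\zeta$ in the upper or lower half-plane, the integrand is $\pm i\Omega(1+\alpha/(2\zeta)+O(\zeta^{-2}))$. Hence $H(z)-\Omega|\operatorname{Im}z|$ is bounded. Since $|p(z)|\le Me^{\Omega|\operatorname{Im}z|}$, the subharmonic function $\ln|p|-H-\ln B$ is bounded above in $G$, and it is at most $0$ on the slits. By the Phragm\'en--Lindel\"of principle, $|p|\le Be^H$.

Let $d(z)=\dist(z,[0,\infty))$. Integrating along the shortest segment from $[0,\infty)$ to $z$ gives $H(z)\le\Omega\int_0^{d(z)}(1+\sqrt{\alpha/t})\,dt$. Therefore
\begin{equation}\label{growth}
|p(z)|\le B\exp\Big(\Omega\,d(z)+\kappa\sqrt{d(z)}\Big).
\end{equation}

\noindent {\bf Step 2: passing to the limit.} For $x\ge0$ and small $\Omega$, Cauchy's estimate on a circle of radius $4$ gives $|p''(x)|\le Be^{4\Omega+2\kappa}/8\le5B$. Linear interpolation between consecutive integers then gives $B\le1+5B/8$, so $B<3$. By \eqref{growth} and Montel's theorem, a subsequence of the functions $p$ converges locally uniformly to an entire function $P$. It satisfies $P(-1)\ge\gamma$, and $|P(n)|\le1$ for integers $n\ge0$. Moreover, $\Psi(\zeta)=P(\zeta^2)$ has exponential type at most $\kappa$, and is real and bounded by $3$ on $\R$. Hence $|\Psi(\zeta)|\le3e^{\kappa|\operatorname{Im}\zeta|}$.

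\vspace{2mm}
\noindent {\bf Step 3: interpolation.} The integral of $\Psi(\zeta)/\big((1+\zeta^2)\sin\kappa\zeta\big)$ over the circle $|\zeta|=(N+\frac12)\sqrt\sigma$ tends to zero as $N\to\infty$. Summing the residues at $\pm i$ and at the points $j\sqrt\sigma$, we find
\begin{equation}\label{interp}
P(-1)=\frac{\sinh\kappa}\kappa\sum_{j\in\Z}\frac{(-1)^jP(\sigma j^2)}{1+\sigma j^2}.
\end{equation}
Recall that $\sum_{j\in\Z}(1+\sigma j^2)^{-1}=\kappa\coth\kappa$. If $\sigma$ is an integer, \eqref{interp} gives $P(-1)\le\cosh\kappa<\gamma$, a contradiction.

Now let $\sigma=23/4$, and put $B'=\sup_\R|\Psi|$. Bernstein's inequality gives $|\Psi''|\le\kappa^2B'$ on $\R$. We have $|\Psi|\le1$ at the points $\pm\sqrt n$, whose gaps are at most $1$, so $B'\le1+\kappa^2B'/8$. Beyond $\sqrt5$ the squared gaps are at most $1/20$. Thus, for $j\ne0$,
\[
|P(\sigma j^2)|\le1+\frac{\kappa^2B'}{160}\le1+\frac{\kappa^2}{20(8-\kappa^2)}<1.014 .
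\]
Here $\kappa=1.3101\ldots$, so that $\cosh\kappa<1.9883$ and $\cosh\kappa-\kappa^{-1}\sinh\kappa<0.68$. By \eqref{interp}, $P(-1)<1.9883+0.014\cdot0.68<1.998<\gamma$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{filterA}]
Let $\mathcal K\subset C[-\Omega,\Omega]$ consist of the functions $\sum_{n\ge0}h_ne^{in\theta}+\psi(\theta)$, where $h$ is a finitely supported complex sequence with $\|h\|_1\le\gamma$, and $\|\psi\|_\infty<\gamma/M$. This set is open, convex and balanced. If $e^{-i\theta}\notin\mathcal K$, the Hahn--Banach theorem gives a measure $\nu\ne0$ whose transform $p$ satisfies
\[
|p(-1)|\ \ge\ \gamma\Big(\sup_{n\ge0}|p(n)|+\|\nu\|/M\Big).
\]
Scaling $\nu$ so that the bracket equals $1$ contradicts Lemma \ref{extrap}. So $e^{-i\theta}\in\mathcal K$. As the interval is symmetric, we may replace the corresponding $h$ by its real part. Put $a'_0=1$ and $a'_{n+1}=-h_n$. Then $A'(\theta)=\sum_ja'_je^{ij\theta}$ is bounded by $\gamma/M$ on $[-\Omega,\Omega]$.

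It remains to control the length. Define $\rho>0$ by $(1+\rho)c=\pi^3/(8\sigma)$, and apply the above with $(1+\rho)\Omega$ in place of $\Omega$. This gives $|A'(\theta)|\le\gamma e^{-c/\Omega}$ for $|\theta|\le(1+\rho)\Omega$, while $|A'|\le1+\gamma$ everywhere. Let $s^2=2c/(\rho^2\Omega^3)$ and $a_j=a'_je^{-j^2/(2s^2)}$. If $Z$ is a standard Gaussian variable, then for $|\theta|\le\Omega$,
\[
\Big|\sum_ja_je^{ij\theta}\Big|=\big|\mathbb E\,A'(\theta+Z/s)\big|
\le\gamma e^{-c/\Omega}+(1+\gamma)\,\mathbb P\big(|Z|>s\rho\Omega\big)\le(2+3\gamma)e^{-c/\Omega}.
\]
Discarding the terms with $j>L=\lceil2c/(\rho\Omega^2)\rceil$ changes the sum by at most $\gamma e^{-c/\Omega}$.
\end{proof}

\section{Appendix: proof of Lemma \ref{filterB}}

Let $t_i=2Ji-\frac12$ for $0\le i\le m$. For $1\le i\le m$, let
\[
\ell_i=\prod_{\substack{1\le k\le m\\k\ne i}}\frac{t_k^2-t_0^2}{t_k^2-t_i^2}
=\prod_{\substack{1\le k\le m\\k\ne i}}\frac k{k-i}\cdot\frac{2Jk-1}{2J(k+i)-1}.
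\]
By Lagrange interpolation, $P(t_0^2)=\sum_{i=1}^m\ell_iP(t_i^2)$ for every polynomial $P$ of degree less than $m$. Also,
\[
|\ell_i|\le\prod_{k\ne i}\frac{k^2}{|k^2-i^2|}=\frac{2\,(m!)^2}{(m-i)!\,(m+i)!}\le2 .
\]
Put $b_0=1$ and $b_{Ji}=\ell_i/(2t_i)$ for $1\le i\le m$, and let all other $b_j$ be zero. Then $\beta\le\sum_{i=1}^m1/t_i\le(1+\ln m)/J$.

Since $t_0=-\frac12$, the interpolation formula says that $\sum_{i=0}^mb_{Ji}\,t_iP(t_i^2)=0$. In other words, these weights annihilate all odd polynomials of degree at most $2m-1$. Taylor's theorem for the sine, together with $|t_i|\le2Jm$, now gives
\[
\Big|\sum_{i=0}^mb_{Ji}\sin(t_i\theta)\Big|\le(1+\beta)\frac{(2Jm|\theta|)^{2m+1}}{(2m+1)!}\le(1+\beta)(eJ|\theta|)^{2m+1}.
\]
This proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{BW} L. Bandklayder and R. Ward, \emph{Stability for second-order chaotic sigma delta quantization}, arXiv:1111.0607.
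\bibitem{BIN} D. Burago, S. Ivanov and A. Novikov, \emph{Feeble fish in time-dependent waters and homogenization of the G-equation}, arXiv:1712.08395.
\bibitem{DD} I. Daubechies and R. DeVore, \emph{Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order}, Ann. of Math. 158 (2003), 679--710.
\bibitem{DGK} P. Deift, C. S. G\"unt\"urk and F. Krahmer, \emph{An optimal family of exponentially accurate one-bit sigma-delta quantization schemes}, Comm. Pure Appl. Math. 64 (2011), 883--919; arXiv:1001.5079.
\bibitem{G} C. S. G\"unt\"urk, \emph{One-bit sigma-delta quantization with exponential accuracy}, Comm. Pure Appl. Math. 56 (2003), 1608--1630.
\bibitem{JKL} R. Joy, F. Krahmer and A. Lupoli, \emph{On trajectory-based stability analysis for 1-bit sigma-delta quantization and its application to the second-order case}, arXiv:2605.17127.
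\bibitem{KW} F. Krahmer and R. Ward, \emph{Lower bounds for the error decay incurred by coarse quantization schemes}, arXiv:1004.3517.
\bibitem{NN} J. Nolen and A. Novikov, \emph{Homogenization of the G-equation with incompressible random drift in two dimensions}, arXiv:1011.0016.
\bibitem{ST} R. Schreier and G. C. Temes, \emph{Understanding Delta-Sigma Data Converters}, Wiley--IEEE Press, 2005.
\bibitem{W09} R. Ward, \emph{Freedom through imperfection: exploiting the flexibility offered by redundancy in signal processing}, Ph.D. thesis, Princeton University, 2009; arXiv:0906.4297.
\bibitem{W10} R. Ward, \emph{Quiet sigma delta quantization, and global convergence for a class of asymmetric piecewise affine maps}, arXiv:1001.2955.
\bibitem{Yil} \"O. Y{\i}lmaz, \emph{Stability analysis for several second-order sigma-delta methods of coarse quantization of bandlimited functions}, Constr. Approx. 18 (2002), 599--623.
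\end{thebibliography}

\end{document}
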